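# Coloring square-free graphs with no stable set of size four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $(C_4,4K_1)$-free graphs can be colored optimally in polynomial time. This settles one of the three cases left open in the classification of graph coloring under four-vertex forbidden induced subgraphs. The result is sharp: coloring $(C_4,5K_1)$-free graphs is NP-complete.

## 1. Introduction

A graph is $(C_4,sK_1)$-free if it has no induced four-cycle (*square*) and no stable set of size $s$. Let $\mathcal G$ be the class of $(C_4,4K_1)$-free graphs.

Lozin and Malyshev [2] classified the complexity of coloring for classes defined by forbidden induced subgraphs on at most four vertices, up to three cases. One of these is $\mathcal G$. It was conjectured to be polynomial (see [3]) and was still listed as open in June 2026 [9]. The best previous results are as follows.

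- For all of $\mathcal G$, there is a 2-approximation algorithm (Gaspers and Huang [3]).
- Polynomial algorithms are known when one also forbids $C_5$ (Fraser et al. [4]), $C_6$ (Penev [6], after Foley et al. [5]), or $P_6$ (Gaspers, Huang and Paulusma [7]; see also [8]). Robin and Talon [9] treat graphs containing certain fixed subgraphs. The class $\mathcal G$ itself has unbounded clique-width (see [9]).
- Coloring is NP-complete for the larger class of $(C_4,P_9)$-free graphs [7].

We determine the complexity for every $s$.

**Theorem 1.** An optimal coloring of a $(C_4,4K_1)$-free graph can be found in deterministic polynomial time.

**Theorem 2.** Coloring is NP-complete for square-free graphs whose vertex set is the union of four cliques. In particular, it is NP-complete for $(C_4,5K_1)$-free graphs.

Since $P_9$ contains $5K_1$, Theorem 2 strengthens the hardness result of [7]. The exponent in Theorem 1 is very large, and we do not try to optimize it.

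**Method.** Our proof resembles, and borrows two-color exchanges from, that of Chudnovsky, Lo, Maffray, Trotignon and Vušković [1] for square-free Berge graphs. They show that a prism forces a cutset $K_1\cup K_2\cup K_3$ in which $K_1\cup K_2$ and $K_2\cup K_3$ are cliques, and they reconcile colorings across a cut by exchanging two colors.

Here a configuration called a *ladder* plays a role like that of the prism. Graphs with no long ladder have bounded width (Section 3). A long ladder forces a cutset of the above form, which reduces the problem to special circular-arc graphs (Section 5). In those graphs, two-color exchanges let us replace the parts of large width by simple ones (Section 4).

## 2. Preliminaries

A vertex $u$ *sees* $v$ if $u=v$ or $uv$ is an edge. Otherwise $u$ *misses* $v$. The following facts hold in every graph of $\mathcal G$, and we use them constantly.

- **(F1)** If $u$ misses $v$, the vertices seeing both form a clique.
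- **(F2)** If $u$ misses $v$, the vertices missing both form a clique.
- **(F3)** If $u$ sees $v$ and $K$ is a clique, the subsets of $K$ seen by $u$ and by $v$ are nested.

A vertex is *mixed* on a clique $C$ if it sees one vertex of $C$ and misses another. Let $\operatorname{mix}(C)$ be the set of such vertices. A *triad* is a stable set of size three. The empty set counts as a clique.

The *cut-rank* of $S\subseteq V(G)$ is the rank over $\mathbb F_2$ of the adjacency matrix between $S$ and its complement. It is symmetric and submodular. Hence the cut-ranks of $S\cup T$ and $S\setminus T$ are at most the sum of those of $S$ and $T$. The *width* (linear rank-width) of $G$ is the least $w$ such that some vertex ordering has all prefixes of cut-rank at most $w$.

We use three published results.

- **(R1)** For fixed $w$, the chromatic number of graphs of width at most $w$ is computable in polynomial time [10, 11].
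- **(R2)** If the chromatic number is computable in polynomial time for the graphs with no clique cutset in a hereditary class, then the same holds for the whole class [12].
- **(R3)** Fix two disjoint lines. A *2-interval* is the union of a closed interval on each. A finite family of 2-intervals with no $\nu+1$ pairwise disjoint members can be pierced by $2\nu$ points [13].

A *ladder of length $m$* consists of disjoint cliques
$$X=\{x_0,\dots,x_m\},\qquad B=\{b_1,\dots,b_m\},\qquad Y=\{y_0,\dots,y_m\}$$
such that $X$ is anticomplete to $Y$, and
$$b_i\text{ sees }x_h\iff h<i,\qquad b_i\text{ sees }y_h\iff h<\pi(i).$$
Here either $\pi(i)=i$ for all $i$, or $\pi(i)=m+1-i$ for all $i$. The definition is symmetric in $X$ and $Y$ after relabeling $B$. Any set of consecutive vertices of $B$, with the corresponding consecutive vertices of $X$ and $Y$, forms a *subladder*.

## 3. Graphs with no long ladder

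**Proposition 3.** The graphs in $\mathcal G$ with no ladder of length 30 have bounded width.

This follows from the next two lemmas.

**Lemma 4.** Every such graph has a partition into boundedly many cliques $C$ for which $\operatorname{mix}(C)$ is a clique.

*Proof.* Fix a maximum stable set and classify the vertices by which of its members they see. By maximality and (F1), this gives at most seven cliques $V_i$.

Fix distinct $i,j,k$. Call a pair in $V_i$ *bad* if there are nonadjacent $x\in V_j$ and $y\in V_k$, both mixed on the pair. By (F3), we can order $V_i$ by increasing neighborhood in $V_j$, and separately by increasing neighborhood in $V_k$. Each bad pair spans a closed interval in each order, and so defines a 2-interval.

Suppose that more than $62^2$ of these are pairwise disjoint. By the Erdős–Szekeres theorem, there are disjoint ones $e_{-1},\dots,e_{61}$ that are increasing in the first order and monotone in the second. Choose a vertex $u_t$ of the pair defining $e_t$, and witnesses $x^t,y^t$ for that pair. For $s\ne t$, the vertex $x^t$ sees $u_s$ exactly when $s>t$. The vertices $y^t$ satisfy either the same rule or the reversed rule.

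Suppose $x^s$ sees $y^t$, where $s,t\in[0,60]$ are even. Under the same rule, we have $s\neq t$ and may assume $s<t$; then $x^sy^ty^su_{s+1}$ is a square. Under the reversed rule, $x^sy^tu_{-1}u_{61}$ is a square. So there is no such edge. But then $u_1,u_3,\dots,u_{59}$ and the even-indexed witnesses form a ladder of length 30, a contradiction.

By (R3), we can therefore cut each order into boundedly many intervals so that every bad pair is separated in at least one order. Take the common refinement over all $i,j,k$. If two vertices are both mixed on a set, they are both mixed on some pair in it. Hence each resulting class has the required property. ∎

The next lemma extends the bounds for near-uniform partitions used in [4, 5].

**Lemma 5.** Let $G\in\mathcal G$ have a partition $\mathcal P$ into $q$ cliques such that $\operatorname{mix}(C)$ is a clique for each $C\in\mathcal P$. Then the width of $G$ is bounded in terms of $q$.

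*Proof.* Fix $W\in\mathcal P$. For each class $C$ meeting $\operatorname{mix}(W)$, choose $t_C,s_C\in C\cap\operatorname{mix}(W)$ with largest and smallest neighborhood in $W$, respectively. By (F3), adjacency to these vertices divides $W$ into at most $2q+1$ parts.

Let $X$ be one part. We find a set $S\supseteq X$ of bounded cut-rank that is a union of two cliques. Put $Y=\operatorname{mix}(X)\subseteq\operatorname{mix}(W)$. If $Y$ is empty, take $S=X$.

Otherwise, call a class *active* if it meets $Y$. For active $C$, the vertex $t_C$ is complete to $X$ and $s_C$ is anticomplete to $X$. Thus
$$T=\bigcap_{C\text{ active}}\operatorname{mix}(C)$$
is a clique containing $X$ and disjoint from $Y$. For each $C\in\mathcal P$, let $T_C$ consist of the vertices of $T\cap C$ that are mixed on $Y\cap\operatorname{mix}(C)$.

*(i) A vertex $z$ mixed on $Y\cap C'$, for some class $C'$, belongs to $T$.*

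The clique $\operatorname{mix}(C')$ contains $z$ and $X$. Let $z$ see $y\in Y$ and miss $y'\in Y$, and let $C$ be active. Choose $x\in X$ missing $y$. Both $z$ and $t_C$ see $x$ and $y$, so $z$ sees $t_C$. Choose $x'\in X$ seeing $y'$. Then $x'$ sees $z$ and $y'$, while $s_C$ sees $y'$ and misses $x'$. By (F1), $s_C$ misses $z$. Thus $z\in\operatorname{mix}(C)$.

*(ii) A vertex $v$ mixed on some $T_C$ belongs to $Y$.*

Since $v\in\operatorname{mix}(C)$, it sees all of $Y\cap\operatorname{mix}(C)$. Let $v$ see $z\in T_C$ and miss $z'\in T_C$. Choose $y\in Y\cap\operatorname{mix}(C)$ missing $z$, and $x\in X$ seeing $y$. Both $v$ and $x$ see $y$ and $z$, so $v$ sees $x$. Choose $y'\in Y\cap\operatorname{mix}(C)$ seeing $z'$, and $x'\in X$ missing $y'$. Then $y'$ sees $v$ and $z'$, while $x'$ sees $z'$ and misses $y'$. By (F1), $v$ misses $x'$. Thus $v\in Y$.

Let $S=Y\cup X\cup\bigcup_C T_C$, a union of two cliques. By (ii), no vertex outside $S$ is mixed on $X$ or on any $T_C$. By (i), a vertex outside $T$ is mixed on no $Y\cap C$. The vertices of $(T\cap C)\setminus T_C$ have at most two different neighborhoods in $Y$. So the vertices outside $S$ have boundedly many neighborhoods in $S$, and $S$ has bounded cut-rank.

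At most $q(2q+1)$ such sets cover $V(G)$. Make them disjoint by taking successive differences; their cut-ranks remain bounded. Each induces a graph of width at most two. Indeed, by (F3), two cliques can be interleaved so that a vertex of the first sees a vertex of the second exactly when it precedes it. Concatenating these orderings gives bounded width. ∎

## 4. Tame circular-arc graphs

### 4.1 Models

A *model* of a graph has a period $N>0$ and assigns to each vertex a nonempty bounded open interval, together with its translates by multiples of $N$. Distinct vertices are adjacent exactly when their arcs in $\mathbb R/N\mathbb Z$ meet. The interval $(s,t)$ *starts* at $s$ and *ends* at $t$.

A model is *tame* if no four arcs are pairwise disjoint and no four or fewer arcs cover the circle. The second condition says that, in the intersection graph of the intervals, no path of length at most four joins an interval to its translate by $N$. Interval graphs are square-free, so graphs with tame models belong to $\mathcal G$.

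A model is *normal* if $N$ and all endpoints are integers, and every integer is both a start and an end.

**Normalization.** We use the standard representation of interval orders [14]. Let $\prec$ be a strict partial order on $V\times\mathbb Z$, with $V$ finite, that is invariant under the shift $(v,t)\mapsto(v,t+1)$. Suppose that $(u,0)\prec(v,t)$ for all $u,v$ and all large $t$, and that the incomparability graph is square-free.

The sets $D(\xi)=\{\eta:\eta\prec\xi\}$ are then nested. Number the distinct ones consecutively by $\mathbb Z$; the shift acts as a translation. Let $s(\xi)$ be the number of $D(\xi)$, and let $t(\xi)$ be the number of the first set containing $\xi$. Then $s(\xi)<t(\xi)$, and $\eta\prec\xi$ exactly when $t(\eta)\le s(\xi)$. These intervals form a normal model.

Applied to the left-to-right order of a tame model, this gives a normal tame model of the same graph in polynomial time. The new period is at most the number of distinct old starts modulo the old period.

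**Proposition 6.** Given a tame model of $G$, one can compute $\chi(G)$ in polynomial time.

The rest of this section proves Proposition 6.

### 4.2 An exchange lemma

Call disjoint cliques $(X,B,Y)$ a *good triple* if $X$ is anticomplete to $Y$ and every outside vertex satisfies the following:

- it is mixed on none of $X,B,Y$, and is complete to at least one of them;
- if it is complete to both $X$ and $Y$, it is complete to $B$.

Let $\rho,\sigma,\tau$ be the maximum sizes of matchings of non-edges from $B$ to $X$, to $Y$, and to $X\cup Y$, respectively. Then $\max(\rho,\sigma)\le\tau\le\rho+\sigma$. The next lemma is an analogue of known reductions for homogeneous pairs of cliques (see [17]).

**Lemma 7.** Changing the edges between $B$ and $X\cup Y$ in a good triple, while preserving $\rho,\sigma,\tau$, preserves the chromatic number.

*Proof.* Let $G'$ be the changed graph. By symmetry, it suffices to turn a coloring of $G$ into one of $G'$ with no more colors.

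The *pattern* of a color is the set of those cliques among $X,B,Y$ on which it appears. Let $l$ patterns contain $XB$, let $r$ contain $BY$, and let $h$ equal $XBY$. Then $l\le\rho$, $r\le\sigma$ and $l+r-h\le\tau$. So $h\ge h_0:=\max(0,l+r-\tau)$.

In $G'$, take a matching of $\tau$ non-edges from $B$ to $X\cup Y$, and split it into its $X$-part $M_1$ and its $Y$-part $M_2$. Enlarge these separately along augmenting paths to sizes $\rho$ and $\sigma$. Together they still cover exactly $\tau$ vertices of $B$, by the maximality of $\tau$. Now delete pairs until their sizes are $l$ and $r$, always deleting at a doubly covered vertex if one exists. Exactly $h_0$ vertices of $B$ remain doubly covered.

Next we adjust the coloring outside the triple. The number of colors with pattern $B$ is $|B|-(l+r-h)\ge h-h_0$. If $h>h_0$, take a color $\alpha$ with pattern $XBY$ and a color $\beta$ with pattern $B$. No outside vertex has color $\alpha$. Each outside vertex of color $\beta$ is anticomplete to $B$ and complete to exactly one of $X,Y$. Recolor with $\alpha$ those that are complete to $X$. Assign the pattern $BY$ to $\alpha$ and the pattern $XB$ to $\beta$.

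The outside coloring remains proper, and no outside vertex has a neighbor in a clique of its color's assigned pattern. Perform this exchange $h-h_0$ times.

The components of $M_1\cup M_2$ and the uncovered vertices of $B$ are now stable sets that realize exactly the assigned patterns containing $B$. The remaining vertices of $X\cup Y$ realize the unchanged patterns $X$, $Y$ and $XY$. This colors $G'$. ∎

### 4.3 Shrinking nested intervals

Fix a normal tame model. Intervals $(p_1,q_2)$ and $(p_2,q_1)$ are *strictly nested* if $p_1<p_2<q_1<q_2$.

**Lemma 8.** For such a pair, all intervals starting in $[q_1,q_2)$ have the same end, and all intervals ending in $(p_1,p_2]$ have the same start.

*Proof.* Suppose $y,y'$ start in $[q_1,q_2)$ and end at $r<r'$. By normality, there is an interval $z$ starting at $r$ and an interval $x$ ending at $p_2+N$. If $z$ ends no later than $x$ starts, then $(p_2,q_1),y,z,x$ give four disjoint arcs. Otherwise $(p_1,q_2),y',z,x$ cover the circle. Both outcomes contradict tameness. The second assertion follows by reflection. ∎

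**Lemma 9.** If some strictly nested pair has $p_2-p_1\ge4$, one can find in polynomial time a normal tame model with smaller period, the same number of vertices, and the same chromatic number.

*Proof.* A *box* consists of integers $p<p'$ and $q<q'$ satisfying two conditions.

- All intervals ending in $(p,p']$ have a common start $a$, and all intervals starting in $[q,q')$ have a common end $r$.
- There are witness intervals $(s,t)$ of each of these four kinds:
$$s=p,\ t>q;\qquad s=p',\ t<q';\qquad s>p,\ t=q;\qquad s<p',\ t=q'.$$

By Lemma 8, $(p_1,p_2,q_1,q_2)$ is a box. Enlarge it whenever some interval $(s,t)$ satisfies a row of the following table.

| Condition | Strictly nested with the witness | Enlargement |
|---|---|---|
| $s>p,\ t<q$ | starting at $p$ | $q:=t$ |
| $s<p',\ t>q'$ | starting at $p'$ | $q':=t$ |
| $s<p,\ t>q$ | ending at $q$ | $p:=s$ |
| $s>p',\ t<q'$ | ending at $q'$ | $p':=s$ |

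Lemma 8 preserves the first condition, and $(s,t)$ supplies the one new witness needed. Periodicity gives $p'-p\le N$ and $q'-q\le N$ for every box, so the process stops.

In the final box, $a\le p$ and $q'\le r$. Also $p'<q$, because the witness ending at $q$ starts after $p$, and hence not at $a$. Define

- $X$: the intervals ending in $(p,p']$;
- $B$: the intervals starting in $[p,p']$ and ending in $[q,q']$;
- $Y$: the intervals starting in $[q,q')$.

Since no row of the table applies, every interval starting in $(p,p')$ or ending in $(q,q')$ belongs to $B$.

The model contains $x^*=(a,p')$, $b^*=(p_1,q_2)$ and $y^*=(q,r)$. These cover $(a,r)$, so $r-a\le N$. Hence $X,B,Y$ represent disjoint cliques, with $X$ anticomplete to $Y$.

No interval of an outside vertex starts in $(p,p')\cup[q,q')$ or ends in $(p,p']\cup(q,q')$. Therefore no outside vertex is mixed on $X$, $B$ or $Y$. The path $x^*b^*y^*$ and the triad $(a,p_2),(p_2,q_1),(q_1,r)$ show, by (F1) and (F2), that the triple is good.

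Choose real numbers $\hat p\in(p,p')$ and $\hat q\in(q,q')$. Reassign intervals as follows.

- In $X$, give $\rho$ vertices the interval $(a,\hat p)$, and the rest $(a,p')$.
- In $B$, give $\tau$ vertices the interval $(\hat p,\hat q)$, and the rest $(p,q')$.
- In $Y$, give $\sigma$ vertices the interval $(\hat q,r)$, and the rest $(q,r)$.

Only edges between $B$ and $X\cup Y$ change, and $\rho,\sigma,\tau$ are preserved. By Lemma 7, so is the chromatic number.

We check that the new model is tame. Any new stable set gives an old one of the same size, by using the triad. Suppose that at most four new arcs cover the circle. Replace those from $X,B,Y$ by $x^*,b^*,y^*$, respectively. Only points of $(p,p')\cup(q,q')$ could become uncovered. But $p$ was covered by an arc of $X$ or by an outside arc extending beyond $p'$. In both cases $(p,p')$ is covered after the replacement. The same holds for $(q,q')$. This contradicts tameness of the old model.

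At least three starts have disappeared and at most two have appeared. Normalizing therefore decreases the period. ∎

Apply Lemma 9 until it no longer applies. By (R1), the following lemma completes the proof of Proposition 6. Its rescaling argument is in the spirit of Tucker's treatment of unit circular-arc graphs [15].

**Lemma 10.** Suppose that, in a normal tame model, the starts of strictly nested intervals always differ by at most three. Then the graph has width bounded by an absolute constant.

*Proof.* Let $\varphi(p)$ be the least end of an interval starting at or after $p$, and let $\psi(p)=\varphi(p)-1$. Both maps are nondecreasing and commute with translation by $N$. An interval ending at $\psi(p)$ starts before $p$, and so contains $[p,\psi(p))$. Tameness therefore gives, for the fourth iterates,
$$\psi^4(p)<p+N<\varphi^4(p).$$

We claim that there is a strictly increasing $\theta:\mathbb Z\to\mathbb R$ with
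$$\theta(p+N)=\theta(p)+4,\qquad \theta(\psi(p))<\theta(p)+1<\theta(\varphi(p)).$$

This is a finite system of strict difference constraints. Consider walks made of steps $p\to\varphi(p)$ of gain $1$, steps $\psi(p)\to p$ of gain $-1$, and unit steps $p\to p+1$ of gain $0$. By the usual cycle criterion, the system is solvable if every nonempty walk from $p$ to $p+wN$ has total gain $\gamma<4w$.

Consider two steps of opposite gain separated only by unit steps. By monotonicity of $\varphi$, this subwalk moves strictly to the right, so it can be replaced by unit steps. We may thus assume that all nonzero gains have the same sign. If $\gamma=0$, then $w>0$. Otherwise, repeat the walk four times. For $\gamma>0$ we get
$$p+4wN\ge\varphi^{4\gamma}(p)>p+\gamma N.$$
For $\gamma<0$, reading the walk backwards gives
$$p\le\psi^{4|\gamma|}(p+4wN)<p+4wN+|\gamma|N.$$
In all cases $\gamma<4w$, which proves the claim.

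For an interval $(s,t)$ we have $\varphi(s)\le t\le\varphi(s+4)$, where the second inequality is the hypothesis. Hence $\kappa=\max\{\theta(s),\theta(t-1)-1\}$ satisfies
$$\theta(s)\le\kappa<\theta(s+4),\qquad \theta(t-1)\le\kappa+1<\theta(t).\tag{$*$}$$

Order the vertices by the fractional part of $\kappa$. Let $S$ be a prefix whose last fractional part is $\lambda$, and put $\Lambda=\mathbb Z\cup(\lambda+\mathbb Z)$. Mark an integer $p$ if $[\theta(p-4),\theta(p+4)]$ meets $\Lambda$. Between 1 and 72 integers are marked per period. Partition $\mathbb Z$ into *cells*: the marked singletons and the maximal unmarked runs. There are at most 144 cells per period.

The $\theta$-values of an unmarked run lie in one component of $\mathbb R\setminus\Lambda$. By $(*)$, if an interval has an endpoint in that run, then its $\kappa$ or $\kappa+1$ lies in the same component. So a run cannot contain endpoints from both $S$ and its complement.

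Consequently, the cells containing the endpoints of a vertex of $S$ determine its neighborhood outside $S$. Every interval has length at most $N$, so there are at most $144\cdot145$ possibilities up to translation. This bounds the cut-rank of $S$. ∎

## 5. Graphs with a long ladder

A *domination chain* is a set of vertices whose closed neighborhoods are nested.

**Proposition 11.** Let $G\in\mathcal G$ contain a ladder of length 30 and have no clique cutset and no universal vertex. In polynomial time one can find disjoint, possibly empty, cliques $U,F,F'$ and a tame model of $G-U$ such that:

- $F$ is anticomplete to $F'$, and each is partitioned into at most three domination chains;
- for every $u\in U$, the set of vertices missed by $u$ is $F$ or $F\cup F'$.

The ladder can be found by exhaustive search. All further constructions in the proof are explicit.

### 5.1 Choosing the ladder

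**Lemma 12.** In a ladder of length $m\ge3$, let $v$ be mixed on $B$. Up to exchanging $X$ and $Y$, the vertex $v$ sees all of $X$, misses $y_0$ and $y_m$, and sees exactly a final segment of $b_1,\dots,b_m$.

*Proof.* Let $v$ see $b_l$ and miss $b_i$. By (F2), we may assume that $v$ sees $x_m$. By (F1) for $b_l,x_m$, it sees $x_h$ for all $h<l$, and in particular $x_0$. By (F1) for $v,b_i$, it misses $y_0$. It then misses $y_m$, since otherwise (F1) for $b_l,y_m$ would make it see $y_0$. By (F2) for $b_i,y_m$, it sees $x_h$ for all $h\ge i$.

Suppose $v$ misses $x_h$. Then $l\le h<i$ for all choices of $l$ and $i$. So $v$ sees exactly $b_1,\dots,b_h$ in $B$, and $h$ is unique. Choose $h'\in\{1,\dots,m-1\}\setminus\{h\}$. Then $v$ sees $x_{h'}$, and these two vertices violate (F3) on $\{b_1,b_m\}$.

Thus $v$ sees all of $X$. By (F3), its neighborhood in $B$ is nested with every final segment, and so is itself one. ∎

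Let $\mathcal X$ and $\mathcal Y$ be the sets of vertices mixed on $B$ that see $x_m$ and $y_m$, respectively. They partition $\operatorname{mix}(B)$. The set $\mathcal X$ contains $x_1,\dots,x_{m-1}$, and it is a clique by (F1) for $x_m,b_m$. The symmetric statements hold for $\mathcal Y$.

Call a ladder *clean* if $\mathcal X$ is anticomplete to $\mathcal Y$. In a clean ladder, $\mathcal X$ is also anticomplete to $Y$, and $\mathcal Y$ to $X$. Subladders of length at least three inherit cleanness. A *bridge* is a vertex that misses all of $B$ and sees both $x_m$ and $y_m$.

**Lemma 13.** There is a clean ladder of length $m=2j-1\ge5$ satisfying one of the following.

- **(I)** It has no bridge.
- **(II)** It has a bridge $f$ that sees $x_{j-1}$ and misses $y_j$, and a bridge $g$ that sees $y_{j-1}$ and misses $x_j$.

*Proof.* Start with a ladder of length 30. Let $vw$ be an edge with $v\in\mathcal X$ and $w\in\mathcal Y$. If $b\in B$ saw $v$ but not $w$, then $vby_0w$ would be a square. By symmetry, $v$ and $w$ have the same neighborhood $B_0$ in $B$.

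Two such edges with different sets $B_0$ would induce a square. So all such edges have the same $B_0$, which is a final segment. A subladder of length 15 inside $B_0$ or its complement is therefore clean.

Work in a clean ladder of length 15. If its subladder on $b_1,\dots,b_5$ has no bridge, we have (I). Otherwise let $f$ be a bridge of that subladder. It sees vertices of both $X$ and $Y$, so it is not mixed on $B$. Hence it misses all of $B$.

As $f$ sees $x_5$, (F1) for $f,b_6$ shows that it misses $y_h$ for all $h<\pi(6)$. If $\pi$ were the identity, $f$ would have to see $y_5$, a contradiction. So $\pi$ is the reversal, and $f$ sees $y_{15}$ and misses $y_0,\dots,y_9$. By (F2) for $b_7,y_9$, it sees $x_7,\dots,x_{15}$. Thus $f$ is as in (II), with $j=8$. The symmetric argument gives either (I) or $g$. ∎

### 5.2 The cutset

Fix the ladder given by Lemma 13, and write
$$b=b_j,\quad x=x_j,\quad y=y_j,\quad x^+=x_{j-1},\quad y^+=y_{j-1}.$$
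Note that $\pi(j)=j$. Let $A$ be the set of vertices missing $b$, and let $Z\subseteq A$ be the set of vertices missing all of $B$. Put $P=\mathcal X\setminus A$ and $Q=\mathcal Y\setminus A$. Then $x_1,x^+\in P$ and $y_1,y^+\in Q$.

By (F1), no vertex of $A$ has neighbors in both $P$ and $Q$. So we can partition $A$ into a set $A_L$ anticomplete to $Q$ and a set $A_R$ anticomplete to $P$. Then
$$A_L=X_A\cup Z_L,\qquad A_R=Y_A\cup Z_R,$$
where $X_A=\mathcal X\cap A$, $Y_A=\mathcal Y\cap A$, and $Z_L,Z_R$ partition $Z$. Edges between $A_L$ and $A_R$ are called *cross edges*. Each statement below also holds with left and right exchanged.

Let $b'=b_{\pi(j-1)}$. It misses $y^+$ and $x_{j+1}$. By (F2) for $b',y^+$, the set $Z_L\cup\{x_{j+1}\}$ is a clique.

**(1)** *A vertex of $A$ that sees $y$ misses $x_1$. A vertex of $Z$ that misses $y_m$ sees $x_1,\dots,x_m$.*

For vertices mixed on $B$, the first assertion follows from cleanness. For vertices of $Z$ it follows from (F1), since $b_{\pi(j+1)}$ sees both $x_1$ and $y$. The second assertion is (F2) for $b_1,y_m$.

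Let $K_L$ and $K_R$ be the sets of vertices outside $A$ with a neighbor in $A_L$ and in $A_R$, respectively.

**(2)** *$K_L$ is a clique containing $P$. A vertex of $K_L\setminus P$ sees all of $B$, and it sees $x_{j+1}$ if it has a neighbor in $Z_L$.*

The vertex $x\in A_L$ sees all of $P$, so $P\subseteq K_L$. Let $p\in K_L\setminus P$. It sees $b$ and lies in neither $P$ nor $Q$, so it sees all of $B$. If it has a neighbor $z\in Z_L$, then (F1) for $z,b_{j+2}$ shows that it sees $x_{j+1}\in X_A$. So in every case $p$ has a neighbor $a\in X_A$. By (F1) for $a,b$, it sees all of $P$. Finally, $K_L\setminus P$ is a clique by (F1) for $x^+,b_{j-1}$.

Define
$$K_1=K_L\setminus K_R,\qquad K_2=K_L\cap K_R,\qquad K_3=K_R\setminus K_L.$$
Thus $K_1\cup K_2$ and $K_2\cup K_3$ are cliques. Their union separates $A$ from the set $M$ of all remaining vertices. The set $M$ contains $b$, and it is a clique by (F2) for $x,y$.

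**(3)** *There is a cross edge $fg$ with the following properties. The end $f\in A_L$ sees all of $A_L\cup\{x^+\}$ and misses $y$. The end $g\in A_R$ sees all of $A_R\cup\{y^+\}$ and misses $x$.*

In case (II), take the two bridges. We have $f\in Z_L$ and $g\in Z_R$, and they are adjacent by (F1) for $x_m,y_m$. By (F2) for $b,y$, the vertex $f$ sees all of $X_A$. The argument for $g$ is symmetric.

In case (I), each vertex of $Z_L$ misses $y_1$. By (1) it sees $x_m$, and so it misses $y_m$. Thus all of $A_L$ misses $b$ and $y_m$, and $A_L$ is a clique. By (1), all of $A_L$ sees $x_1,x^+$ and misses $y$. The symmetric statements hold for $A_R$, so any cross edge will do. One exists, since otherwise $K_L$ would be a clique cutset.

By (F1) for $f,y^+$ and for $g,x^+$, a vertex of $K_2$ sees both or neither of $f,g$.

**(4)** *If $u\in K_2$ sees both ends of a cross edge, then $u$ sees all of $A$.*

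Let the edge be $f'g'$, with $f'\in A_L$. By (F3), either $f'$ sees $g$ or $f$ sees $g'$; assume the former. By (F1) for $f',y^+$, the vertex $u$ sees $g$, and hence also $f$.

In case (II), (F1) for $f,y^+$ now shows that $u$ sees $y_m$. Likewise it sees $x_m$, so by (F1) it sees every bridge. In both cases, therefore, (1) shows that every vertex of $A$ missed by $u$ sees $x_1$ or $y_1$.

Let $A_1\subseteq A_L$ consist of the vertices of $A$ that see $x_1$. It is a clique, since its vertices miss $b$ and $y$. Let $D$ consist of the vertices of $A_1$ missed by $u$. By symmetry, it suffices to show that $D$ is empty.

Let $a\in A$ be adjacent to $d\in D$. We show that $a\in A_1$. If $u$ sees $a$, this is (F1) for $u,d$. In particular, $g$ misses all of $D$. Symmetrically, $f$ misses every vertex of $A$ that sees $y_1$ and misses $u$. If $u$ misses $a$ and $a\notin A_1$, then $a$ is such a vertex, and $dfga$ is a square. So $a\in A_1$.

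Hence $N(D)\subseteq(A_1\setminus D)\cup K_L$. If $a\in A_1\setminus D$ and $p\in K_L$ has a neighbor $d\in D$, then $a$ sees $p$ by (F1) for $u,d$. So $N(D)$ is a clique separating $D$ from $u$. Thus $D$ is empty.

### 5.3 The exceptional clique

Let $U$ consist of the vertices of $K_2$ that miss some vertex of $M$. For $u\in U$, let $F_u$ and $F'_u$ be the sets it misses in $M$ and in $A$. These are all the vertices that $u$ misses. They are anticomplete to each other, and $F'_u$ is a clique by (F2).

**(5)** *All the sets $F_u$ are equal, and all the nonempty sets $F'_u$ are equal.*

By (F3), the sets $F_u$ are nested. Suppose $F_u\subseteq F_v$ and $e\in F_v\setminus F_u$. As $G$ has no clique cutset, $N(F_u)$ contains nonadjacent vertices $p,q$. Both see $u$. By (F1), every vertex of $M\setminus F_u$ sees both $p$ and $q$. Thus $p,q\notin M$, and so $p,q\in K_L\cup K_R$. Now $v$ and $e$ both see $p$ and $q$, contrary to (F1).

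If $F'_u$ is nonempty, it contains $f$ and $g$, by (4). Suppose that $F'_u,F'_v$ are nonempty and $e\in F'_u\setminus F'_v$. Then $e$ sees $v$, $f$ and $g$. By (F1) for $v,f$ and for $v,g$, it sees both $x^+$ and $y^+$. No vertex of $A$ does so. This proves (5).

Call the common sets $F$ and $F'$, taking them to be empty when undefined.

**(6)** *Each of $F,F'$ is a union of at most three domination chains.*

The proof is the same for both sets. Suppose $d_1,\dots,d_4\in F$ have pairwise incomparable closed neighborhoods. Each set $R_i=N(d_i)\setminus F$ is a clique, by (F1) for $d_i$ and a vertex of $U$ missing it. For fixed $i$, the sets $R_i\cap R_h$ with $h\ne i$ are nested by (F3), and none equals $R_i$. So some $p_i\in R_i$ lies in no other $R_h$. By (F3), $\{p_1,\dots,p_4\}$ is stable, a contradiction. Dilworth's theorem gives the chains, and bipartite matching finds them.

### 5.4 The model of $G-U$

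Partition $H=G-U$ into the seven cliques
$$(L_0,\dots,L_6)=\bigl(Z_L,\ X_A,\ K_1,\ M\cup(K_2\setminus U),\ K_3,\ Y_A,\ Z_R\bigr).$$
Define a graph $\widetilde H$ on $V(H)\times\mathbb Z$. A cross edge $vw$ with $v\in A_R$ and $w\in A_L$ gives the edges $(v,t)(w,t+1)$. Every other edge $vw$ gives the edges $(v,t)(w,t)$. For $v\in L_i$, place $(v,t)$ in *layer* $7t+i$.

A triangle of $H$ with exactly one cross edge would have its third vertex in $K_2\setminus U$. By (4), that vertex would be universal in $G$. So every triangle of $H$ lifts to a closed walk in $\widetilde H$. Since four-cycles of $H$ have chords, the same is true of every closed walk of length at most four.

It follows that no path of length at most four in $\widetilde H$ joins two different copies of a vertex. It also follows that $\widetilde H$ is square-free: a four-cycle projects to a four-cycle, and a chord of the projection lifts.

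**(7)** *If a vertex of $\widetilde H$ lies in a layer strictly between the layers of the ends of an edge, then it sees one of those ends.*

The set $K_2$ is complete to $K_1\cup K_3$, and $X_A$ is anticomplete to $Y_A$. So, up to symmetry, only three cases need checking. In each case, the adjacency found in $H$ lifts to the required one.

*An edge $zp$ from $Z_L$ to $K_L$, passing over $v\in X_A$.* If $p\in P$, then $p$ sees $v$. Otherwise $p$ sees $b'$ and $x_{j+1}$, by (2). If $v$ misses $z$, then $v$ sees $b'$, by (F2) for $z,y^+$. Then $v$ sees $p$, by (F1) for $b',x_{j+1}$.

*An edge $k_1k_3$ from $K_1$ to $K_3$, passing over $d\in M$.* Suppose $d$ misses both ends. By (F2) for $d,y$, the vertex $k_1$ sees $f$. Likewise $k_3$ sees $g$. Then $k_1fgk_3$ is a square.

*An edge $z'v$ from $Z_R$ to $X_A$, passing over $z\in Z_L$.* Suppose $z$ misses $v$. By (F2) for $v,b$, it sees $y$, and so it misses $x_1$ by (1). The vertex $z'$ also misses $x_1$. So $z$ sees $z'$, by (F2) for $x_1,b_1$.

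Orient each non-edge of $\widetilde H$ toward the higher layer. By (7), this orientation is transitive. It is therefore a partial order with square-free incomparability graph $\widetilde H$. The construction in Section 4.1 gives a model of $H$.

This model is tame, since $H$ has no stable set of size four and no path of length at most four joins two copies of a vertex. Proposition 11 is proved. ∎

## 6. Proof of Theorem 1

We first compute $\chi(G)$. By (R2), we may assume that $G$ has no clique cutset. Deleting a universal vertex lowers $\chi$ by one and creates no clique cutset, so we may also assume that there is no universal vertex.

If $G$ has no ladder of length 30, apply Proposition 3 and (R1).

Otherwise apply Proposition 11. Let $U'$ consist of the vertices of $U$ that miss all of $F'$. The vertices of $U$ receive distinct colors. A set $D\subseteq V(G)\setminus U$ can be colored with these colors exactly when
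$$D\subseteq F\cup F',\qquad |D\cap F|\le|U|,\qquad |D\cap F'|\le|U'|.$$
Hence
$$\chi(G)=|U|+\min_D\chi(G-U-D),$$
where the minimum is over these sets $D$.

Suppose that $d\in D$ and $d'\notin D$ lie in the same chain, with $N[d]\subseteq N[d']$. Exchanging them does not increase $\chi(G-U-D)$, because $d$ can take the color of $d'$. So it suffices to consider sets $D$ that take a top segment of each of the at most six chains. There are $O(n^6)$ such sets, where $n=|V(G)|$. Each graph $G-U-D$ inherits a tame model, and Proposition 6 computes its chromatic number.

To obtain a coloring, try all $O(n^3)$ stable sets to find one, $S$, with $\chi(G-S)=\chi(G)-1$. Make $S$ a color class and repeat on $G-S$. ∎

## 7. Proof of Theorem 2

Membership in NP is clear. We reduce from Numerical 3-Dimensional Matching, which is NP-complete [16]. An instance consists of three lists $A_1,A_2,A_3$ of $n$ positive integers each, with total sum $nT$. The question is whether the entries can be partitioned into $n$ triples of sum $T$, each with one entry from each list.

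Let $K$ be the set of all triples of entries, one from each list, with sum $T$. Put $k=|K|$, and let $e_i$ denote the $i$-th value of $e\in K$. If the multiset $A_2$ is not contained in the multiset $\{e_2:e\in K\}$, the answer is no. Otherwise let $A'_2$ be the difference, a multiset of size $k-n$.

Construct $G$ from seven disjoint cliques:

- the set $K$;
- sets $Z_1,Z_2,Z_3$, whose vertices are labeled by the members of $A_1,A'_2,A_3$, respectively;
- sets $Y_1,Y_2,Y_3$, of sizes $k-n,\ n,\ k-n$.

Make $Y_i$ complete to $Z_i$ for each $i$, and $Y_2$ complete to $Y_1\cup Y_3$. For $i\in\{1,3\}$, join a vertex of $Z_i$ labeled $a$ to $e\in K$ when $e_i<a$. Join a vertex of $Z_2$ labeled $a$ to $e\in K$ when $e_2>a$.

The four cliques $K$ and $Y_i\cup Z_i$ cover $G$. We check that $G$ is square-free. The graph $G-K$ arises from a tree by substituting cliques, so it has no square. A square with exactly one vertex in $K$ would require vertices of two different sets $Z_i$ with a common neighbor outside $K$, and there are none. A square with two vertices in $K$ would require two vertices of one $Z_i$ with non-nested neighborhoods in $K$, and again there are none.

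Suppose $G$ has a $k$-coloring, and name each color by the vertex of $K$ that has it. Let $S$ be the set of $n$ colors on $Y_2$. Then each of $Y_1,Y_3,Z_2$ uses exactly $K\setminus S$, and each of $Z_1,Z_3$ uses exactly $S$. The edges to $K$ give
$$\sum_{e\in S}e_i\ \ge\ \sum_{a\in A_i}a\qquad(i=1,2,3),$$
where for $i=2$ we pass to the complement of $S$.

Summed over $i$, both sides equal $nT$. So all the inequalities are tight, and every vertex of $Z_i$ has a color $e$ with $e_i$ equal to its label. Therefore $\{e_i:e\in S\}=A_i$ as multisets for each $i$, and the instance has a solution.

Conversely, a solution gives a set $S\subseteq K$ with these three multiset equalities. Using the color sets above, and giving each vertex of $Z_i$ a color whose $i$-th value equals its label, yields a $k$-coloring of $G$. ∎
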